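# Decidable presentability is Σ¹₁-complete for linear orders, Boolean algebras and torsion-free abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison-Trainor proved that the index set of computable structures with a decidable copy is $\Sigma^1_1$-complete. We prove this within each of three classes: linear orders, Boolean algebras and torsion-free abelian groups. We also strengthen the negative outcome of his reduction in two ways. Our orders and groups have no 1-decidable copy in that outcome, and our Boolean algebras have no copy with an arithmetical elementary diagram. This answers three questions in his paper, one of them due to Moses.

## 1. Introduction

A structure is *decidable* if its elementary diagram is computable, and *$k$-decidable* if its $\Sigma_k$ diagram is computable.

### Previous results

Harrison-Trainor [HT] proved that the index set of decidably presentable computable structures is $\Sigma^1_1$-complete. More precisely, for each $\Sigma^1_1$ set $S$ he built uniformly computable structures that have a decidable copy when $n\in S$ and no 2-decidable copy when $n\notin S$. He treated 1-decidable presentability by a separate construction, and he transferred the main theorem to graphs, groups and fields using the universality of those classes. Bazhenov, Harrison-Trainor, Kalimullin, Melnikov and Ng [BHKMN] then proved $\Sigma^1_1$-completeness for automatic and for polynomial-time presentability.

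Three questions in [HT] ask how far the theorem extends.

1. Can one characterize the linear orders with a decidable copy? (Question 1.3, due to Moses.)
2. Can one characterize the torsion-free abelian groups with a decidable copy? (Question 1.4.)
3. Can "no 2-decidable copy" be improved to "no 1-decidable copy"? (The closing question.)

Boolean algebras are also named there as a class to which the transfer argument does not apply.

All three classes are Borel complete [FS, CG, PS], and the methods for groups have recently produced new degree spectra [CH]. Borel completeness by itself does not control decidable copies. It was suggested without proof in [HT] that the Friedman–Stanley transformation would settle the first question. That transformation passes through the tree of tuples, from which a structure cannot in general be computably recovered [HM]. To my knowledge, the three questions and the Boolean algebra case have remained open.

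### New results

**Theorem A.** *Let $S\subseteq\omega$ be $\Sigma^1_1$. There are uniformly computable sequences of torsion-free abelian groups $G_n$, linear orders $M_n$ and Boolean algebras $B_n$ with the following properties.*

- *If $n\in S$, then $G_n$, $M_n$ and $B_n$ have decidable copies.*
- *If $n\notin S$, then $G_n$ and $M_n$ have no 1-decidable copy, and $B_n$ has no copy whose elementary diagram is arithmetical.*

**Corollary B.**

1. *In each of the three classes, the index set of computable members with a decidable copy is $\Sigma^1_1$-complete.*
2. *For linear orders and torsion-free abelian groups, the same holds for $k$-decidable copies, for every $k\ge1$.*
3. *For each $\Sigma^1_1$ set $S$, there are uniformly computable structures in a finite language that have a decidable copy if $n\in S$, and otherwise have neither a 1-decidable copy nor a copy with arithmetical elementary diagram.*

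The index sets in (1) and (2) are $\Sigma^1_1$ by definition, and Theorem A gives hardness. For (3), take the two-sorted disjoint union of $G_n$ and $B_n$; a disjoint union of two decidable structures is decidable [HT, Lemma 2.3].

The method also applies to computable presentability.

**Theorem C.** *Let $S$ be $\Sigma^1_1$.*

1. *There is a uniformly $0'$-computable sequence of linear orders whose $n$th member has a computable copy exactly when $n\in S$. The same holds for torsion-free abelian groups.*
2. *There are uniformly $0^{(\omega)}$-computable Boolean algebras $C_n$ that have a computable copy if $n\in S$ and no arithmetical copy if $n\notin S$.*

I do not know whether Corollary B(2) holds for Boolean algebras.

### Method and credit

Section 2 proves a diagonalization theorem for labelled forests, relative to an arbitrary oracle. It defeats objects much weaker than copies, which we call *readings*. To apply it to a class, it therefore suffices to recover a forest imperfectly from its code. Sections 3–5 do this for the three classes.

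The use of temporary labels, and of the Harrison order to absorb a distinguished component, comes from [HT] and [DKLLMT]. The codings adapt classical devices: infinite divisibility for trees in groups [Hj, DM], nested dense sums [FS], Feiner's markers [Fe], and Goncharov's use of the Ershov–Tarski ideals to separate computability from decidability (see [Go]). Lemma 5.1 is a variant of the jump inversions in [As, DK].

### Conventions

The order types of $\mathbb Q$ and $\mathbb Z$ are $\eta$ and $\zeta$. The product $A\cdot B$ is $\sum_{b\in B}A$. The $j$th column of $X^{(\omega)}$ is $X^{(j)}$.

A *height function* takes values in $\omega\cup\{\infty\}$. We call it *computable*, or *c.e.*, if the relation $m\le h(a)$, for $m\in\omega$, is computable, or c.e. We use the following uniform and relativizable normal form.

**(H)** *If $R(a)$ is $\Sigma^0_2$, there is a computable height function $h(a,i)$, nondecreasing in $i$, such that $R(a)\iff\exists i\,[h(a,i)=\infty]$. If $R$ is $\Sigma^0_3$, there is a c.e. such function.*

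For $\exists i\,\forall m\,R_0(a,i,m)$, take the least $m$ at which $R_0$ fails, or $\infty$ if there is none. For "$\exists i\,[W_{g(a,i)}$ is infinite$]$", take $|W_{g(a,i)}|$. Then take running maxima in $i$.

## 2. Labelled forests

A *forest* is a nonempty countable disjoint union of rooted trees in which every node has finite depth. Roots have depth $0$. A forest is computable if its set of nodes, set of roots and parent function are computable.

A *labelling* of $F$ is a set $\lambda\subseteq F\times\omega$. We say that $x$ *carries* $\ell$ if $(x,\ell)\in\lambda$. Isomorphisms of labelled forests preserve each label.

**Definition 2.1.** Let $Z\subseteq\omega$. A *$Z$-reading* of $(F,\lambda)$ consists of a set $U\subseteq\omega$ of names, a nonempty set $[u]\subseteq F$ for each $u\in U$, and $Z$-c.e. sets $E\subseteq U\times U$ and $\Lambda\subseteq U\times\omega$, such that:

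- **(R1)** $(u,\ell)\in\Lambda$ if and only if every node of $[u]$ carries $\ell$.
- **(R2)** For each root $x$, there is $u$ with $[u]=\{x\}$.
- **(R3)** If $[u]=\{x\}$ and $y$ is a child of $x$, there are infinitely many $v$ with $(u,v)\in E$ and $[v]=\{y\}$.
- **(R4)** For each $u$, and for all but finitely many $v$ with $(u,v)\in E$, every node of $[u]$ has a child in $[v]$.

The map $u\mapsto[u]$ need not be effective. Names for sets of nodes will be needed for groups. The finitely many exceptions in (R4) will be needed for Boolean algebras.

**Theorem 2.2.** *Let $S$ be $\Sigma^1_1$ and let $Z$ be any set. There are uniformly computable forests $F_n$, uniformly $\Sigma^0_2(Z)$ labellings $\lambda_n$, and uniformly $\Sigma^0_1(Z)$ labellings $\mu_n$ such that:*

1. *if $n\in S$, then $(F_n,\lambda_n)\cong(F_n,\mu_n)$;*
2. *if $n\notin S$, then $(F_n,\lambda_n)$ has no $Z$-reading.*

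*Proof.* We use a standard fact about Harrison's computable ill-founded linear order $H$ [Ha]. There are uniformly computable linear orders $H_n$ such that $H_n\cong H$ if $n\in S$, and $H_n$ is well-ordered otherwise. See [GK, Theorem 4.4(d)] and the proof of [HT, Lemma 2.2].

Let $P$ and $Q_n$ be the trees of finite strictly decreasing sequences in $H$ and $H_n$. Thus $Q_n\cong P$ if $n\in S$, and $Q_n$ has no infinite branch otherwise.

Call a node *extendible* if it lies on an infinite branch. The root of $P$ is extendible. Every extendible node of $P$ has infinitely many extendible children, because one may skip terms of a descending sequence. List $P$ computably and without repetition as $x_0,x_1,\dots$, with parents before children.

The forest $F_n$ consists of trees $F_{e,j}$ for $e,j\in\omega$. The tree $F_{e,0}$ is a copy of $P$, with nodes $x_i^e$. For $j>0$, the tree $F_{e,j}$ is a copy of $Q_n$. Call $\bigcup_jF_{e,j}$ *part $e$*. The labels, coded by numbers, are a symbol $c$ and all triples $(e,i,s)$.

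Let $(E_e,\Lambda_e)$ be the $e$th pair of $Z$-c.e. subsets of $\omega^2$. For each $e$, run the following $Z$-computable procedure in rounds $t=0,1,\dots$. Round $t$ has two steps.

**(a)** Search for $u_t\notin\{u_0,\dots,u_{t-1}\}$ such that $(u_t,(e,t,t))\in\Lambda_e$. If $t>0$, also require $(u_p,u_t)\in E_e$, where $x_p$ is the parent of $x_t$. Take the first such number found.

**(b)** Wait until $(u_i,(e,i,t+1))\in\Lambda_e$ for every $i\le t$.

Let $t_e\le\infty$ be the number of rounds completed. The relation $s<t_e$ is $Z$-c.e.

In both labellings, the label $(e,i,s)$ is carried by every node of part $e$ if $s<t_e$, and by $x_i^e$ alone otherwise. It is never carried outside part $e$.

In $\mu_n$, the label $c$ is carried by exactly the nodes of the trees $F_{e,j}$ with $j$ even. The labelling $\lambda_n$ is the same, except that the nodes of $F_{e,0}$ carry $c$ if and only if
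$$t_e<\infty\quad\text{or}\quad\text{procedure $e$ does not produce a $u_0$ with }(u_0,c)\in\Lambda_e. \tag{1}$$
Thus $\mu_n$ is $\Sigma^0_1(Z)$ and $\lambda_n$ is $\Sigma^0_2(Z)$, uniformly in $n$.

*Suppose $n\in S$.* If $t_e<\infty$, the two labellings agree on part $e$. If $t_e=\infty$, all nodes of part $e$ carry the same triples. Under either labelling, part $e$ then consists of infinitely many copies of $P$ that carry $c$ everywhere and infinitely many that carry it nowhere. So the labelled forests are isomorphic, part by part.

*Suppose $n\notin S$*, and suppose that $(E_e,\Lambda_e)$ belongs to a reading of $(F_n,\lambda_n)$.

Assume first that $t_e=t<\infty$. Then $(e,i,t)$ is carried only by $x_i^e$. For $i<t$, the completion of round $t-1$ and (R1) give $[u_i]=\{x_i^e\}$. By (R1) together with (R2) or (R3), the search in round $t$ succeeds, and its result satisfies $[u_t]=\{x_t^e\}$. Each $x_i^e$ carries $(e,i,t+1)$, so the wait in round $t$ ends as well. This contradicts $t_e=t$.

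Hence $t_e=\infty$. The $u_i$ are all defined and distinct, and $(u_i,u_j)\in E_e$ whenever $x_j$ is a child of $x_i$. By (R4), we can choose $i_0=0,i_1,i_2,\dots$ so that $x_{i_{k+1}}$ is an extendible child of $x_{i_k}$ and every node of $[u_{i_k}]$ has a child in $[u_{i_{k+1}}]$. So every node of $[u_0]$ is extendible.

These nodes carry $(e,0,0)$, so they lie in part $e$. Since $Q_n$ has no infinite branch, $[u_0]\subseteq F_{e,0}$. Now (R1) and (1) give
$$(u_0,c)\in\Lambda_e\iff(u_0,c)\notin\Lambda_e,$$
a contradiction. ∎

## 3. Torsion-free abelian groups

We use Szmielew's theorem in the following form [Sz; Ho, Appendix A.2]. The theory of torsion-free abelian groups $G$ with $G/pG$ infinite for every prime $p$ is complete, and it eliminates quantifiers after adding the predicates "$m$ divides $x$". The theory is computably axiomatized, so the elimination is effective. Thus a computable model with uniformly computable divisibility predicates is decidable.

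**Proposition 3.1.** *To each labelled forest one can assign a torsion-free abelian group $G(F,\lambda)$, whose isomorphism type depends only on that of $(F,\lambda)$, so that the following hold for computable $F$.*

1. *If $\lambda$ is $\Sigma^0_3(X)$, then $G(F,\lambda)$ has an $X$-computable copy, uniformly.*
2. *If $\lambda$ is $\Sigma^0_2$, then $G(F,\lambda)$ has a decidable copy.*
3. *A 1-decidable copy yields a $0'$-reading of $(F,\lambda)$. A computable copy yields a $0''$-reading.*

*Proof.* **Construction.** Choose a height function $h(x,\ell,j)$ such that, for each $x\in F$ and $\ell\in\omega$:

- every finite value occurs for infinitely many $j$;
- the value $\infty$ occurs for infinitely many $j$ if $x$ carries $\ell$, and for no $j$ otherwise.

Let $A$ be the free abelian group whose standard basis consists of the nodes of $F$ and new elements $z_{x,\ell,j}$. Partition the primes into four computable injective sequences $p_k,q_k,r_\ell,s_\ell$.

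For each prime $\pi$, the table defines a $\mathbb Z$-basis $\mathcal B_\pi$ of $A$ and heights $h_\pi$ on that basis. Here $y^-$ is the parent of $y$, and all unlisted heights are $0$.

| $\pi$ | Change to the standard basis | Heights |
|---|---|---|
| $p_k$ | none | $\infty$ on nodes of depth $k$ |
| $q_k$ | replace each node $y$ of depth $k+1$ by $y-y^-$ | $\infty$ on these differences |
| $r_\ell$ | replace each $z_{x,\ell,j}$ by $z_{x,\ell,j}-x$ | $\infty$ on these differences |
| $s_\ell$ | none | $h(x,\ell,j)$ on $z_{x,\ell,j}$ |

Let $G=G(F,\lambda)$ consist of the $v\in\mathbb Q\otimes A$ such that, for every prime $\pi$ and every $b\in\mathcal B_\pi$, the $b$-coordinate of $v$ in the basis $\mathcal B_\pi$ has $\pi$-adic valuation at least $-h_\pi(b)$.

This is a group containing $A$. An isomorphism of labelled forests extends to a height-preserving bijection of the elements $z_{x,\ell,j}$, and hence to an isomorphism of the groups. In particular, the choice of $h$ does not matter.

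Let $V_\pi$ be the rational span of $\{b\in\mathcal B_\pi:h_\pi(b)=\infty\}$. Division by $\pi$ does not affect the conditions at other primes. Therefore, for $v\in G$,
$$v\in V_\pi\iff v\text{ is divisible in $G$ by every power of }\pi. \tag{2}$$
The infinitely many elements $\pi^{-h_\pi(b)}b$ with $h_\pi(b)<\infty$ belong to $G$ and are pairwise incongruent modulo $\pi G$. So $G/\pi G$ is infinite.

**Parts 1 and 2.** Apply (H), repeat every value infinitely often, and add infinitely many occurrences of each finite value. This gives a suitable $h$ that is $X$-c.e. in part 1 and computable in part 2.

Membership of $v$ in $G$ needs checking only at the primes dividing its denominators. It amounts to finitely many conditions $m\le h_\pi(b)$.

In part 1, $G$ is therefore an infinite $X$-c.e. subgroup of a computable group. Enumerating it without repetition gives an $X$-computable copy. In part 2, $G$ is a computable subgroup. Divisibility is computable, since $m$ divides $v$ exactly when $v/m\in G$. So $G$ is decidable.

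**Part 3.** Identify the given copy with $G$ by any isomorphism. By (2), the sets $G\cap V_\pi$ are uniformly $\Pi^0_1$ in a 1-decidable copy, and uniformly $\Pi^0_2$ in a computable copy.

Let $U$ be the set of nonzero elements of $\bigcup_k(G\cap V_{p_k})$. Let $[u]$ be the set of nodes with nonzero coefficient in $u$. For $u,v\in U$, define:

- $(u,v)\in E$ if there are $k$ and nonzero integers $a,b$ with $u\in V_{p_k}$, $v\in V_{p_{k+1}}$ and $bv-au\in V_{q_k}$;
- $(u,\ell)\in\Lambda$ if there are a nonzero integer $a$ and $w\in G\cap V_{s_\ell}$ with $w-au\in V_{r_\ell}$.

These relations are c.e. in $0'$ or $0''$, respectively. Condition (R2) is clear. For (R3), use the positive integer multiples of $y$.

For (R4), write $bv-au=\sum_y c_y(y-y^-)$, where $y$ ranges over nodes of depth $k+1$. Then $bv=\sum c_yy$ and $au=\sum c_yy^-$. So every node of $[u]$ has a child in $[v]$.

For (R1), suppose $w-au=\sum c_{x,j}(z_{x,\ell,j}-x)$ with $w\in V_{s_\ell}$. Then
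$$w=\sum c_{x,j}z_{x,\ell,j},\qquad au=\sum c_{x,j}x,$$
and $c_{x,j}\ne0$ implies $h(x,\ell,j)=\infty$. Thus every node of $[u]$ carries $\ell$.

Conversely, suppose every node of $[u]$ carries $\ell$. Choose $a\neq0$ so that $au=\sum_{x\in[u]} c_xx$ has integer coefficients. Choose $j_x$ with $h(x,\ell,j_x)=\infty$. Then $w=\sum c_xz_{x,\ell,j_x}$ witnesses $(u,\ell)\in\Lambda$. ∎

## 4. Linear orders

Write $\equiv_r$ for agreement on sentences of quantifier rank at most $r$. We use these standard facts; see [Ro, Chapters 6, 7 and 13] and [LL].

- **(L1)** Ordered sums over any index order preserve $\equiv_r$. All discrete orders with both endpoints and at least $2^r$ points are $\equiv_r$-equivalent. A discrete order with a first and no last point is elementarily equivalent to $\omega$.
- **(L2)** An order given by a *term*, built from finite orders using $+$, $\cdot\,\omega$ and $\cdot\,\eta$, has a decidable theory, uniformly in the term.
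- **(L3)** A computable order is decidable if the theories of its intervals $(a,b)$ are decidable uniformly in $a,b$, where the endpoints $\pm\infty$ are allowed.
- **(L4)** Two colourings of $\mathbb Q$ by the same countable set of colours, each colour being dense in both, are isomorphic.

**Proposition 4.1.** *To each labelled forest one can assign a linear order $M(F,\lambda)$, whose isomorphism type depends only on that of $(F,\lambda)$, so that the following hold for computable $F$.*

1. *If $\lambda$ is $\Sigma^0_4(X)$, then $M(F,\lambda)$ has an $X$-computable copy, uniformly.*
2. *If $\lambda$ is $\Sigma^0_3$, then $M(F,\lambda)$ has a decidable copy.*
3. *A 1-decidable copy yields a $0''$-reading of $(F,\lambda)$. A computable copy yields a $0'''$-reading.*

*Proof.* **Construction.** Assume $F\subseteq\omega\setminus\{0\}$. Shift the labels up by one and let every node carry the label $0$. A reading for this labelling gives a reading for the original one.

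Fix a computable map $\kappa:\mathbb Q\to\omega$ all of whose fibres are dense. Let $\mathrm{Seq}$ be the set of nonempty finite sequences of rationals. Order it lexicographically, with each sequence before its extensions.

Call $\sigma=(q_0,\dots,q_k)$ *real* if $\kappa(q_0)$ is a root of $F$ and each $\kappa(q_{i+1})$ is a child of $\kappa(q_i)$. In that case put $\nu(\sigma)=\kappa(q_k)$. Say that $\sigma$ carries $\ell$ if $\sigma$ is real and $\nu(\sigma)$ carries $\ell$.

Let $\theta=\omega+\zeta\cdot\omega$. Choose orders $J_{\sigma,\ell,q}$, each of type $\omega$ or $\theta$, such that for every $\sigma$ and $\ell$:

- type $\theta$ occurs for a dense set of $q\in\mathbb Q$;
- type $\omega$ occurs for a dense set of $q$ if $\sigma$ carries $\ell$, and never otherwise.

Define
$$M=\sum_{\sigma\in\mathrm{Seq}}\Bigg((|\sigma|+2)+\sum_{\ell\in\omega}\Big(\sum_{q\in\mathbb Q}(J_{\sigma,\ell,q}+1)+2\Big)\Bigg). \tag{3}$$

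Suppose an isomorphism of labelled forests is given. Colour the one-step extensions of each sequence, including the empty one, by their $\nu$-values or by "not real". Applying (L4) recursively gives an automorphism of $\mathrm{Seq}$ that preserves order and length, matches real sequences with real sequences, and induces the given isomorphism. Another application of (L4) matches the sums over $q$. This proves invariance, including independence of the choices made.

**Part 1.** Write "$\sigma$ carries $\ell$" as $\exists w\,\neg R(\sigma,\ell,w)$, where $R$ is $\Sigma^0_3(X)$ and $R(\sigma,\ell,0)$ always holds. Let $h(\sigma,\ell,w,i)$ be given by (H).

For $t\le\infty$, let $I(t)$ consist of the points $a_m,b_m$ with $m\in\omega$ and $m\le t$, ordered by
$$a_0<a_1<\cdots<b_1<b_0.$$
Put
$$J_{\sigma,\ell,q}=\sum_{i\in\omega}I\big(h(\sigma,\ell,\kappa(q),i)\big).$$
If $R(\sigma,\ell,\kappa(q))$ fails, all summands are finite, and the sum has type $\omega$. If it holds, all summands from some point on have type $\omega+\omega^*$, and the sum has type $\theta$. The density requirements follow.

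The resulting $M$ is an $X$-c.e. suborder of the computable order obtained by making all heights infinite. So it has an $X$-computable copy, uniformly.

**Part 2.** Now $R$ can be taken $\Sigma^0_2$ and $h$ computable. Then $M$ is computable. The successor functions of the $J_{\sigma,\ell,q}$ are also uniformly computable: in $I(t)$, the successor of $a_m$ is $a_{m+1}$ if $m+1\le t$, and is $b_m$ otherwise.

By (L2) and (L3), it suffices to compute, from $r$ and an interval $(a,b)$, a term that is $\equiv_r$-equivalent to that interval.

Put $K=(\omega+1)\cdot\eta$ and $A=(K+2)\cdot\omega$. Define terms
$$N_k=\begin{cases}(2^r+A)+(2^r+A)\cdot\eta&\text{if }k\ge2^r,\\ (k+2)+A+N_{k+1}\cdot\eta&\text{if }k<2^r.\end{cases}$$
Let $M^\sigma$ be the convex part of (3) indexed by $\sigma$ and its extensions. Its index set has order type $1+\eta$, and every $J_{\tau,\ell,q}$ is elementarily equivalent to $\omega$. So (L1) gives $M^\sigma\equiv_rN_{|\sigma|}$ when $|\sigma|\ge2^r$. Downward induction gives this for all $\sigma$.

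From the coordinates of $a$ and $b$ in (3), we can decompose $(a,b)$ into finitely many consecutive pieces of the following kinds.

- A finite order of known size.
- A bounded interval of some $J_{\sigma,\ell,q}$. Following successors either determines its size or shows that it has at least $2^r$ points. In the latter case it is $\equiv_r 2^r$.
- A nonempty final segment of some $J_{\sigma,\ell,q}$. This is $\equiv_r\omega$.
- A sum $\sum_{q\in O}(J_{\sigma,\ell,q}+1)$ over a nonempty open interval $O$ of $\mathbb Q$. This is $\equiv_rK$.
- A tail of one of the sums over $\ell$. This is $\equiv_rA$.
- A sum $\sum_{q\in O}M^{\tau q}$, with $O$ as above and $\tau$ possibly empty. This is $\equiv_rN_{|\tau|+1}\cdot\eta$.

Adding the corresponding terms proves part 2.

**Part 3.** In a 1-decidable copy, the successor relation is computable. A *block* is a maximal set of points at finite distance from one another. The finite blocks of $M$ are exactly the displayed summands $|\sigma|+2$, $1$ and $2$ in (3).

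Let $\mathrm{Bl}_m(x)$ say that $x$ is the first point of a block of size $m$. This is uniformly $\Sigma^0_2$. Let $u_\sigma$ be the first point of the summand indexed by $\sigma$. The points $u_\sigma$ are exactly those satisfying $\mathrm{Bl}_m$ for some $m\ge3$.

For $b<c$, the condition $[b,c)\cong\omega$ is $\Pi^0_2$. It says that every point of $[b,c)$, but not $c$ itself, is reached from $b$ by a finite successor chain.

Such a $c$ exists exactly when $b$ lies in some $J_{\sigma,\ell,q}$ of type $\omega$. Indeed, the block of $b$ must be infinite and must have a least point above it. No block of a copy of $\theta$ has a least point above it.

Put $(u,\ell)\in\Lambda$ if $\mathrm{Bl}_m(u)$ holds for some $m\ge3$ and there are points
$$u=z_0<z_1<\cdots<z_\ell<b<c<z_{\ell+1}$$
such that $[b,c)\cong\omega$ and $z_1,\dots,z_{\ell+1}$ are exactly the points of $(u,z_{\ell+1}]$ satisfying $\mathrm{Bl}_2$. This relation is $\Sigma^0_3$. By (3), it holds exactly when $u=u_\sigma$ for a $\sigma$ that carries $\ell$.

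Let $U=\{u:(u,0)\in\Lambda\}$. This is the set of $u_\sigma$ with $\sigma$ real. Put $[u_\sigma]=\{\nu(\sigma)\}$.

For $u,v\in U$, put $(u,v)\in E$ if $u<v$ and, for some $m$, both $\mathrm{Bl}_m(u)$ and $\mathrm{Bl}_{m+1}(v)$ hold and no point of $(u,v)$ satisfies $\mathrm{Bl}_m$. This is also $\Sigma^0_3$. By the definition of the lexicographic order, $(u_\sigma,u_\tau)\in E$ exactly when $\tau$ is a one-step extension of $\sigma$.

Conditions (R1), (R2) and (R4) follow. Condition (R3) holds because the fibres of $\kappa$ are infinite. So we have a $0''$-reading.

In a computable copy, the successor relation is $0'$-computable. The same definitions then give a $0'''$-reading. ∎

## 5. Boolean algebras

Write $W=0^{(\omega)}$. We first reduce computable presentability of $W$-computable algebras to decidable presentability of computable algebras. We then code labelled forests into Boolean algebras.

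### 5.1. Background

For an order $L$ with a least element, $\operatorname{Int}(L)$ is the algebra of finite unions of intervals $[u,v)$, where $v=\infty$ is allowed. We write $B{\restriction}a$ for the algebra of elements below $a$.

Let $I_1$ be the ideal generated by the atoms. Let $T_1$ be the Ershov–Tarski ideal, which consists of the joins of an atomic and an atomless element. Iterating through quotients gives ideals $I_k$ and $T_k$, with $I_0=T_0=\{0\}$. The $T_k$ are first-order definable, uniformly in $k$. Put $T_\omega=\bigcup_kT_k$.

We use these standard facts; see [Go].

- **(B1)** An infinite $X$-computable Boolean algebra is isomorphic to $\operatorname{Int}(L)$ for an $X$-computable order $L$ on $\omega$ with least element $0$. The order can be found uniformly.
- **(B2)** (Tarski, Ershov.) The theory of a nontrivial algebra $B$ is decidable uniformly in the following invariants. The first is the least $k$ with $1\in T_{k+1}$, or $\infty$ if there is none. When $k$ is finite, the others are the number of atoms of $B/T_k$, in $\omega\cup\{\infty\}$, and whether $B/T_k$ has a nonzero atomless element. A computable algebra $B$ is decidable if the invariants of $B{\restriction}a$ can be computed from $a\neq0$.
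- **(B3)** (Vaught.) Let $\sim$ relate elements of countable algebras $B$ and $B'$. Suppose that $1\sim1$, and that $a\sim a'$ implies $(a=0\iff a'=0)$. Suppose also that whenever $a\sim a'$, each partition of either element into two pieces is matched by a partition of the other into related pieces. Then $B\cong B'$.

Suppose $\Gamma$ has a least and no greatest element, and $R$ has a least element. Let $f:\Gamma\cdot R\to R$ be the projection, with $f(\infty)=\infty$. There is a surjective homomorphism
$$\operatorname{Int}(\Gamma\cdot R)\to\operatorname{Int}(R),\qquad[u,v)\mapsto[f(u),f(v)). \tag{4}$$
It sends $a$ to the set of $r$ such that $a$ contains a final segment of the $r$th copy of $\Gamma$. Its kernel consists of the finite unions of intervals that each have both endpoints in one copy of $\Gamma$.

### 5.2. Inverting $\omega$ jumps

Let $\Gamma$ be a computable order with least element $o$ and no greatest element. Let $\Gamma^\omega$ consist of the sequences $(\gamma_0,\gamma_1,\dots)$ in $\Gamma$ that are eventually $o$, compared at their last difference. Writing $\Gamma^-=\Gamma\setminus\{o\}$, we have, for every $k_0$,
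$$\Gamma^\omega\cong\Gamma^{k_0}+\sum_{k\ge k_0}\Gamma^k\cdot\Gamma^-. \tag{5}$$
Call a linear order *normal* if its domain is an initial segment of $\omega$ and its least element is $0$.

**Lemma 5.1.**

(a) *Given an oracle $X$, an index $e$ and a normal order $\rho_0$ on $\{0,\dots,m\}$, one can uniformly $X$-compute a normal order $N$ on $\omega$ extending $\rho_0$, with the following property. If $\Phi_e^{X'}$ is a normal order $R$ on $\omega$ extending $\rho_0$, then there is a weakly increasing surjection $f:N\to R$ such that:*

- *every fibre is isomorphic to $\Gamma$, so that $N\cong\Gamma\cdot R$;*
- *$f(i)\le i$ as natural numbers;*
- *each $i\le m$ is the least element of $f^{-1}(i)$.*

(b) *If $L$ is a $W$-computable normal order on $\omega$, then $\Gamma^\omega\cdot L$ has a computable copy, uniformly.*

*Proof.* (a) Use $X$-computable guesses that converge to each convergent value of $\Phi_e^{X'}$. On $\{0,\dots,m\}$, always guess $\rho_0$.

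At each stage we have a normal order $\rho$ on some $\{0,\dots,k\}$, extending $\rho_0$. We also have nonempty finite *boxes* $D_0,\dots,D_k$ that partition an initial segment of $\omega$. Each box is ordered by an injection into $\Gamma$. The part of $N$ built so far is the sum of the boxes in the order $\rho$.

Initially $\rho=\rho_0$ and $D_i=\{i\}$, with $i$ mapped to $o$. New numbers are always used in increasing order. At stage $s$, do the following.

1. Find the greatest $k'\le k$ such that $\rho$ agrees with the current guess on $\{0,\dots,k'\}$. Then $k'\ge m$. Dissolve the boxes of index greater than $k'$, and append their points, in their existing order, to the nearest surviving box on the left. Such a box exists because $0$ is least. Its injection can be extended because $\Gamma$ has no greatest element. Replace $k$ by $k'$ and restrict $\rho$.
2. If the guess on $\{0,\dots,k+1\}$ is a normal order extending $\rho$, adopt it and create $D_{k+1}$ with one new number, mapped to $o$.
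3. Add new numbers to every box so that its image contains the first $s$ elements of a fixed enumeration of $\Gamma$.

The order between existing points never changes. The box $D_0$ becomes infinite, and $0$ remains its least point. So $N$ is a normal order on $\omega$ extending $\rho_0$, whatever the guesses do.

Suppose now that $R$ is as stated. By induction on $j$, there is eventually a box $D_j$ that is never dissolved, and these permanent boxes are ordered according to $R$. By step 3, each has order type $\Gamma$ in the limit.

A number only moves to boxes of smaller index, so the index of its box has a limit $f(i)$. A new number placed in $D_j$ is at least $j$, since $D_0,\dots,D_{j-1}$ are nonempty. Hence $f(i)\le i$. For $i\le m$, the box $D_i$ is never dissolved, and $i$ stays mapped to $o$.

(b) Let $m_k$ be the greatest $m\le k$ such that the computation of $L{\restriction}\{0,\dots,m\}$ halts within $k$ steps and queries only columns $\le k$ of $W$. Put $m_k=0$ if there is none. The sequence $m_k$ is nondecreasing and unbounded. Both $m_k$ and $L{\restriction}\{0,\dots,m_k\}$ are uniformly computable from $0^{(k)}$.

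By the recursion theorem, there is a total computable function $e$ such that $N_k=\Phi_{e(k)}^{0^{(k)}}$ is the output of (a) for the oracle $0^{(k)}$, the index $e(k+1)$ and the finite order $L{\restriction}\{0,\dots,m_k\}$.

The output in (a) is always total. So every $N_k$ is a normal order on $\omega$ extending $L{\restriction}\{0,\dots,m_k\}$. The hypothesis of (a) therefore holds at every level, giving maps $f_k:N_k\to N_{k+1}$.

Put $g_k=f_{k-1}\circ\cdots\circ f_0$. Its fibres have type $\Gamma^k$. For each $i$, the numbers $g_k(i)$ are nonincreasing in $k$, so they have a limit $g(i)$. Since $N_k$ agrees with $L$ on $\{0,\dots,m_k\}$, the map $g:N_0\to L$ is weakly increasing.

Fix $a\in L$ and choose $k_0$ with $a\le m_{k_0}$. For $k\ge k_0$, the point $a$ is least in $f_k^{-1}(a)$. Hence $g_{k+1}^{-1}(a)$ consists of $g_k^{-1}(a)$ followed by a copy of $\Gamma^k\cdot\Gamma^-$. The union of these sets is $g^{-1}(a)$, which has type $\Gamma^\omega$ by (5). So the computable order $N_0$ is isomorphic to $\Gamma^\omega\cdot L$. ∎

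**Proposition 5.2.** *To each countably infinite Boolean algebra $C$ one can assign an algebra $C^\sharp$, whose isomorphism type depends only on that of $C$, such that:*

1. *$C^\sharp/T_\omega\cong C$;*
2. *if $C$ is $W$-computable, then $C^\sharp$ has a computable copy, uniformly;*
3. *if $C$ has a computable copy, then $C^\sharp$ has a decidable copy.*

*Proof.* Let $\Gamma=(2+\eta)\cdot\omega$, in its natural presentation. Choose $L$ with $C\cong\operatorname{Int}(L)$, and put
$$C^\sharp=\operatorname{Int}(\Gamma^\omega\cdot L).$$

For this $\Gamma$, the kernel of (4) is $T_1$. In one direction, a bounded half-open interval of $\Gamma$ is a finite union of atoms and atomless intervals. In the other, suppose $a$ contains a final segment of a copy of $\Gamma$, and $a=b\cup c$. Then $b$ or $c$ contains such a segment, and so is neither atomic nor atomless. Thus $a\notin T_1$.

We have $\Gamma^\omega\cdot L\cong\Gamma\cdot(\Gamma^\omega\cdot L)$, where the projection deletes the coordinate $\gamma_0$. Iterating, $T_k$ is generated by the intervals whose two endpoints have the same $L$-coordinate and the same $\gamma_j$ for all $j\ge k$. Hence $T_\omega$ is generated by the intervals with both endpoints in one copy of $\Gamma^\omega$. Applying (4) with $\Gamma^\omega$ in place of $\Gamma$ proves part 1.

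For invariance, let $B$ and $B'$ arise from orders with isomorphic interval algebras. Put $a\sim a'$ in either of these cases:

- both belong to $T_\omega$, and $B{\restriction}a\cong B'{\restriction}a'$;
- neither belongs to $T_\omega$, and $(B{\restriction}a)/T_\omega\cong(B'{\restriction}a')/T_\omega$.

We check the partition condition of (B3); the other conditions are clear. In the first case, use the isomorphism. In the second case, if neither piece of $a$ lies in $T_\omega$, transfer the partition between the quotients and lift it to a partition of $a'$.

It remains to treat the second case when one piece $b$ lies in $T_\omega$. Then, for some $k$, $b$ is a finite disjoint union of intervals, each with both endpoints in one copy of $\Gamma^k$. The element $a'$ contains a final segment of a copy of $\Gamma^\omega$, and hence infinitely many disjoint convex copies of $\Gamma^k$. So there is $b'\le a'$ in $T_\omega$ with $B{\restriction}b\cong B'{\restriction}b'$. Removing $b$ and $b'$ does not change the quotients, so $a\setminus b\sim a'\setminus b'$. By symmetry and (B3), $B\cong B'$.

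Part 2 follows from (B1) and Lemma 5.1(b).

For part 3, take $L$ computable. From the endpoints of a nonzero element $a$, we can decide whether $a\in T_\omega$. If it is not, its first invariant is $\infty$. If it is, we can find the least $k$ with $a\in T_{k+1}$. Deleting the first $k$ coordinates gives the image of $a$ modulo $T_k$ as an explicit finite union of bounded intervals in copies of $\Gamma$. From this we can count its atoms and see whether it has an atomless part. By (B2), $C^\sharp$ is decidable. ∎

### 5.3. Coding forests

**Proposition 5.3.** *To each labelled forest one can assign a countably infinite Boolean algebra $C(F,\lambda)$, whose isomorphism type depends only on that of $(F,\lambda)$, so that the following hold for computable $F$.*

1. *If $\lambda$ is $\Sigma^0_3(X^{(\omega)})$, then $C(F,\lambda)$ has an $X$-computable copy, uniformly.*
2. *An arithmetical copy yields a $W''$-reading of $(F,\lambda)$.*

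*Proof.* **Cells.** A *marked cell of index $i$* is a copy of the Stone space of $\operatorname{Int}(\omega^i\cdot(1+\eta))$. A *blank cell of index $i$* is a copy of the Stone space of $\operatorname{Int}(\omega^i\cdot\omega)$.

By (4) with $\Gamma=\omega$,
$$\operatorname{Int}(\omega^i\cdot R)/I_j\cong\operatorname{Int}(\omega^{i-j}\cdot R)\qquad(j\le i). \tag{6}$$
This algebra is atomic when $j<i$. Blank cells are scattered. The $i$th Cantor–Bendixson derivative of a marked cell of index $i$ is a Cantor set, which we call its *core*.

Fix computably chosen, pairwise distinct indices $d(k)$ and $\iota(k,\ell,m)$, with $\iota(k,\ell,m)\ge m$.

For $h\le\infty$, form the disjoint sum, over $m\in\omega$, of one cell of index $\iota(k,\ell,m)$, marked if $m<h$ and blank otherwise. Let $Y_{k,\ell}(h)$ be its one-point compactification.

Let $Y^*_{k,\ell}$ be the one-point compactification of a disjoint sum of $\omega$ copies of $Y_{k,\ell}(\infty)$. Then
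$$Y^*_{k,\ell}\sqcup Y_{k,\ell}(\infty)\cong Y^*_{k,\ell}. \tag{7}$$

**The algebra.** Let $\widehat F$ be the forest of sequences
$$\sigma=((x_0,j_0),\dots,(x_k,j_k)),$$
where $x_0$ is a root of $F$, each $x_{i+1}$ is a child of $x_i$, and $j_i\in\omega$. This $\sigma$ has depth $k$. Put $\nu(\sigma)=x_k$.

For such a $\sigma$, let $O_\sigma$ be the topological disjoint sum of the following compact spaces, which we call its *summands*:

- $\omega$ marked cells of index $d(k)$;
- for each $\ell$, one copy of $Y^*_{k,\ell}$;
- for each $\ell$ and each finite $h$, $\omega$ copies of $Y_{k,\ell}(h)$;
- for each $\ell$, finitely many copies of $Y_{k,\ell}(\infty)$ if $\nu(\sigma)$ carries $\ell$, and $\omega$ copies otherwise.

By (7), the homeomorphism type of $O_\sigma$ depends only on the depth and labels of $\nu(\sigma)$.

Define the *cone* $K_\sigma=\bigcup_{\tau\supseteq\sigma}O_\tau$. Let $C=C(F,\lambda)$ be the algebra of subsets of $\bigsqcup_\sigma O_\sigma$ generated by the cones and the compact open subsets of the $O_\sigma$.

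An isomorphism of labelled forests, together with homeomorphisms between corresponding spaces $O_\sigma$, preserves these generators. This proves invariance.

For $a\in C$, exactly one of $a\cap O_\sigma$ and $O_\sigma\setminus a$ is compact. Call $a$ *large at $\sigma$* in the second case. If $a$ is large at $\sigma$, it contains all but finitely many summands of $O_\sigma$. Otherwise it meets only finitely many.

Every $a\in C$ has the following property.

**(∗)** *There is a finite set $\Delta\subseteq\widehat F$, closed under ancestors, such that for each $\sigma\notin\Delta$, the cone $K_\sigma$ is contained in $a$ or disjoint from $a$. If such a $\sigma$ has a parent, then $K_\sigma\subseteq a$ exactly when $a$ is large at that parent.*

For a generator belonging to $\tau$, take $\Delta$ to consist of $\tau$ and its ancestors. The property is preserved by complements and finite unions.

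**Part 1.** By the relativized $\Sigma^0_3$-completeness of cofiniteness, there are sets $A_{x,\ell}$, uniformly c.e. in $X^{(\omega)}$, such that $x$ carries $\ell$ exactly when $A_{x,\ell}$ is cofinite.

Let $h(x,\ell,j)$ be the least $m$ such that $j$ enters $A_{x,\ell}$ by a computation of at most $m$ steps that queries only columns $\le m$. Put $h(x,\ell,j)=\infty$ if $j\notin A_{x,\ell}$.

To build $O_\sigma$, use the summands of the first three kinds together with the spaces
$$Y_{k,\ell}\big(h(\nu(\sigma),\ell,j)\big)\qquad(\ell,j\in\omega).$$
This gives the required multiplicities.

The relation $m<h(x,\ell,j)$ is uniformly computable from $X^{(m)}$, and hence from $X^{(i)}$, where $i=\iota(k,\ell,m)$. So $X^{(i)}$ uniformly computes a normal order $R$ on $\omega$ that has type $1+\eta$ if $m<h(x,\ell,j)$ and type $\omega$ otherwise. Applying Lemma 5.1(a) $i$ times, with $\Gamma=\omega$, gives an $X$-computable copy of $\omega^i\cdot R$. Thus the clopen algebras of all the cells are uniformly $X$-computable.

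A clopen subset of the one-point compactification of a sum of compact spaces is either a finite union of clopen subsets of those spaces or the complement of one. Hence the clopen algebras of all the summands are uniformly $X$-computable.

Finally, from a Boolean term in the generators of $C$ we can compute $\Delta$ as in the proof of (∗). All trees whose roots lie outside $\Delta$ are treated alike by the term. So the term denotes the empty set exactly when its trace on $O_\sigma$ is empty for every $\sigma\in\Delta$ and for one root $\sigma\notin\Delta$. This is decidable in $X$. The terms modulo equality therefore give an $X$-computable copy of $C$.

**Part 2: recognizing cells.** Call $a\in C$ an *$i$-marker* if $(C{\restriction}a)/I_j$ is atomic for every $j<i$, and $(C{\restriction}a)/I_i$ is nontrivial and atomless. An element is an $i$-marker for at most one $i$.

By (6), an element that is contained in finitely many marked cells of index $i$, and meets one of their cores, is an $i$-marker.

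*Claim. Every $i$-marker is contained in finitely many cells and meets the core of a marked cell of index $i$.*

Let $a$ be an $i$-marker. It cannot contain a cell of index greater than $i$, since such a cell has an atom modulo $I_i$. It follows that $a$ is not large at any node and contains none of the added compactification points. Either possibility would make it contain almost all cells of some $Y_{k,\ell}(h)$, and their indices are unbounded.

By (∗) and compactness, $a$ is therefore contained in finitely many cells. Its intersection $b$ with one of them is nonzero modulo $I_i$, so $b$ is itself an $i$-marker. Since $b$ is not scattered, that cell is marked and $b$ meets its core. If the cell has index $j$, then $b$ is a $j$-marker. Hence $j=i$, proving the claim.

Let $\mathrm{Mark}_i(a)$ say that there is an $i$-marker below $a$. We have shown that
$$\mathrm{Mark}_i(a)\iff a\text{ meets the core of a marked cell of index }i. \tag{8}$$

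**Recognizing nodes.** Let $\mathcal J_k$ be the ideal of elements that are not large at any node of depth $k$. Then
$$a\in\mathcal J_k\iff\exists b\,\big[(b=0\text{ or $b$ is a $d(k)$-marker})\wedge\neg\mathrm{Mark}_{d(k)}(a\setminus b)\big]. \tag{9}$$

Indeed, if $a\in\mathcal J_k$, then by (∗) it meets only finitely many cells of index $d(k)$. Take $b$ to be its intersection with their union, or take $b=0$ if it meets none of their cores. If $a\notin\mathcal J_k$, it contains infinitely many marked cells of index $d(k)$. By the claim, no $b$ can then satisfy (9).

Now fix an arithmetical copy of $C$. The statements "$a$ is an $i$-marker", $\mathrm{Mark}_i(a)$ and $a\in\mathcal J_k$ are arithmetical, and their definitions are obtained effectively from $i$ and $k$. So these relations are $W$-computable, uniformly in $i$ and $k$.

Send each $a$ to the set of nodes of depth $k$ at which it is large. This embeds $C/\mathcal J_k$ into a power set. The image contains every singleton, because of the cones. Thus the atoms of $C/\mathcal J_k$ correspond exactly to the nodes of $\widehat F$ of depth $k$.

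Name such a node $\sigma$ by $\langle k,a\rangle$, where $a$ is the numerically least representative of its atom. The set $U$ of names is $W$-computable. Put $[\langle k,a\rangle]=\{\nu(\sigma)\}$. Condition (R2) holds.

Let $E$ consist of the pairs of names $(\langle k,a\rangle,\langle k+1,b\rangle)$ with $b\setminus a\in\mathcal J_{k+1}$. This relation is $W$-computable. It says that $a$ is large at the node named by $\langle k+1,b\rangle$.

If $\langle k,a\rangle$ names $\sigma$, then by (∗) the set of nodes of depth $k+1$ at which $a$ is large differs only finitely from the set of children of $\sigma$. This gives (R4). It also gives (R3), since each child of $\nu(\sigma)$ is represented by infinitely many children of $\sigma$.

**Recognizing labels.** Call $v\in C$ *$(k,\ell)$-bad* if
$$\neg\mathrm{Mark}_{\iota(k,\ell,0)}(v)\quad\text{and}\quad\forall m\ge1\ \mathrm{Mark}_{\iota(k,\ell,m)}(v).$$
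This is a $\Pi^0_1(W)$ condition.

For a name $\langle k,a\rangle$, put $(\langle k,a\rangle,\ell)\in\Lambda$ if there is $a'$, congruent to $a$ modulo $\mathcal J_k$, with no $(k,\ell)$-bad element below it. This relation is $\Sigma^0_3(W)$, so it is $W''$-c.e. It remains to check (R1). Let $\sigma$ be the node named by $\langle k,a\rangle$.

Suppose $\nu(\sigma)$ does not carry $\ell$. Every $a'$ congruent to $a$ is large at $\sigma$, so it contains a summand $Y_{k,\ell}(\infty)$. By (8), deleting the cell with $m=0$ from this summand leaves a bad element below $a'$.

Suppose $\nu(\sigma)$ carries $\ell$. Obtain $a'$ from $K_\sigma$ by deleting the summand $Y^*_{k,\ell}$ of $O_\sigma$ and the finitely many summands $Y_{k,\ell}(\infty)$ of $O_\sigma$. Then $a'$ is congruent to $a$ modulo $\mathcal J_k$.

Let $v\le a'$ satisfy $\neg\mathrm{Mark}_{\iota(k,\ell,0)}(v)$. Since $O_\sigma$ has infinitely many summands $Y_{k,\ell}(1)$, the element $v$ is not large at $\sigma$. So it meets only finitely many summands of $O_\sigma$.

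Every marked cell of index $\iota(k,\ell,m)$ that meets $a'$ lies in a summand $Y_{k,\ell}(h)$ of $O_\sigma$ with $m<h<\infty$. Hence $\mathrm{Mark}_{\iota(k,\ell,m)}(v)$ fails for all large $m$, and $v$ is not bad. This proves (R1). ∎

## 6. Proofs of the main theorems

**Proof of Theorem C.** For groups, apply Theorem 2.2 with $Z=0''$. Then $\lambda_n$ is $\Sigma^0_3(0')$ and $\mu_n$ is $\Sigma^0_3$. By Proposition 3.1, the groups $G(F_n,\lambda_n)$ have uniformly $0'$-computable copies. If $n\in S$, the group is isomorphic to $G(F_n,\mu_n)$, which has a computable copy. If $n\notin S$, a computable copy would yield a $Z$-reading, which is impossible.

For linear orders, argue in the same way with $Z=0'''$ and Proposition 4.1.

For Boolean algebras, take $Z=W''$ and put $C_n=C(F_n,\lambda_n)$. The labellings $\lambda_n$ are uniformly $\Sigma^0_4(W)$, and hence uniformly computable from $W^{(\omega)}$. Proposition 5.3(1), with $X=W$, gives uniformly $W$-computable copies of the $C_n$.

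If $n\in S$, then $C_n\cong C(F_n,\mu_n)$, and $\mu_n$ is $\Sigma^0_3(W)$. Proposition 5.3(1), with $X=\varnothing$, gives a computable copy. If $n\notin S$, Proposition 5.3(2) excludes an arithmetical copy. ∎

**Proof of Theorem A.** For groups, apply Theorem 2.2 with $Z=0'$ and put $G_n=G(F_n,\lambda_n)$. Here $\lambda_n$ is $\Sigma^0_3$ and $\mu_n$ is $\Sigma^0_2$. By Proposition 3.1, the $G_n$ have uniformly computable copies. If $n\in S$, then $G_n\cong G(F_n,\mu_n)$ has a decidable copy. If $n\notin S$, there is no $0'$-reading, and hence no 1-decidable copy.

For linear orders, take $Z=0''$ and $M_n=M(F_n,\lambda_n)$. Now $\lambda_n$ is $\Sigma^0_4$ and $\mu_n$ is $\Sigma^0_3$, and Proposition 4.1 gives the same conclusions.

For Boolean algebras, put $B_n=C_n^\sharp$, with $C_n$ as in the proof of Theorem C. By Proposition 5.2, the $B_n$ have uniformly computable copies, and $B_n$ has a decidable copy when $n\in S$.

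Finally, suppose a copy of $B_n$ has an arithmetical elementary diagram. The ideal $T_\omega$ is c.e. in that diagram, because the $T_k$ are uniformly first-order definable. Thus $C_n\cong B_n/T_\omega$ has an arithmetical copy, and so $n\in S$. ∎
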